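\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\Sp}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\begin{document}

\title{A dimension-free lower bound for the Weitzenb\"ock operator on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a K\"ahler manifold the curvature term of the Hodge Laplacian is shown to be at least three times the sum of the negative eigenvalues of the K\"ahler curvature operator, in every dimension and every degree. Consequently the primitive $(p,q)$-cohomology of a compact K\"ahler manifold of complex dimension $n$ vanishes if the curvature operator is $k$-positive with $k=\frac13((n+1)(p+q)-2pq)-n$. This determines the order of magnitude $n(p+q)$ of the largest admissible $k$ for all $p+q\ge12$. The proof chooses a curvature operator for which the bound is worst and tests its ground states with cubic operators and with a twisted form of the Lefschetz operators.
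\end{abstract}

\section{Introduction}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$. Its K\"ahler curvature operator $R$ acts on $\Lambda^{1,1}_{\mathbb R}\cong\mathfrak u(n)$ and has eigenvalues $\lambda_1\le\dots\le\lambda_{n^2}$. It is called $k$-positive, respectively $k$-nonnegative, if
\begin{equation}
 s_k(R)=\lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}
\end{equation}
is positive, respectively nonnegative. The condition becomes weaker as $k$ grows. Petersen and Wink \cite{PW} proved that harmonic primitive $(p,q)$-forms, $1\le p+q\le n$, vanish if $R$ is $k$-positive with
\begin{equation}\label{PWk}
 k=n+1-\frac{p^2+q^2}{p+q}\,.
\end{equation}
Related theorems for the Calabi curvature operator are in \cite{BNPSW,WY}.

The number (\ref{PWk}) never exceeds $n$, although $R$ has $n^2$ eigenvalues. Wink \cite{Wink2} pointed out this discrepancy and showed that for primitive $(n-1,1)$-forms, $n\ge4$, one may take $k=\frac12(n^2-n+2)$. Li, Ricci and Wink \cite{LRW} then obtained
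\begin{equation}\label{LRWk}
 \begin{aligned}
 k&=(n-1)^2+(n-1)^{-2} &&\text{in bidegree $(n-1,1)$, $n\ge3$},\\
 k&=p(2n-p) &&\text{in bidegree $(p,0)$},
 \end{aligned}
\end{equation}
the second value being optimal. These results use features of the two bidegrees, namely a normal form in the first case and holomorphicity in the second. For general $(p,q)$ it has remained open whether $k$ can grow faster than linearly in $n$.

The obstacle is algebraic. Write the Weitzenb\"ock formula as $\Delta=\nabla^*\nabla+H(R)$, and let $\Tr R_-$ be the sum of the absolute values of the negative eigenvalues of $R$. The estimate behind (\ref{PWk}) gives $H(R)\ge-(p+q)\Tr R_-$, and the loss comes from the factor $p+q$. For Riemannian curvature operators, Wink \cite{Wink1} used the first Bianchi identity to lower the corresponding factor slightly. His Conjecture~A is equivalent to the statement that this factor can be replaced by $2$ in all degrees and dimensions.

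We prove a bound of this kind for K\"ahler curvature operators, with the constant $3$.

\begin{Theorem}\label{alg}
Every algebraic K\"ahler curvature operator $R$, in any dimension, satisfies
\begin{equation}\label{main}
 H(R)\ \ge\ -3\,\Tr R_-
\end{equation}
on forms of all bidegrees.
\end{Theorem}

For $1\le p+q\le n$ put
\begin{equation}
 C_{p,q}=(n+1)(p+q)-2pq\,.
\end{equation}

\begin{Theorem}\label{geo}
Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$. Let $1\le p+q\le n$, and suppose that
\begin{equation}\label{ourk}
 k=\tfrac13\,C_{p,q}-n
\end{equation}
is at least $1$. If $R$ is $k$-nonnegative, then every harmonic primitive $(p,q)$-form is parallel. If in addition $R$ is $k$-positive at one point, then every such form vanishes, so that $h^{p,q}(M)=h^{p-1,q-1}(M)$.
\end{Theorem}

For $p=q=n/2$, for instance, the value $n/2+1$ in (\ref{PWk}) is replaced by $n(n-4)/6$. Products of tori and projective spaces show that the vanishing statement is false for $k>2C_{p,q}$. Thus the largest admissible $k$ lies between $n(p+q)/12$ and $2n(p+q)$ as soon as $p+q\ge12$.

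We determine this order of magnitude, but not the exact value. The best constant in (\ref{main}) lies between $2$ and $3$, and we do not reach the value $2$ predicted by Wink's conjecture. For $p+q\le6$ the value (\ref{PWk}) is better than (\ref{ourk}), and so are the values (\ref{LRWk}) in their special bidegrees.

Two devices from the theory of many fermions enter the proof. The first is that the anticommutator of a cubic operator with its adjoint is nonnegative and only of fourth order. This goes back to Bell \cite{Bell}, underlies the representability conditions of Erdahl \cite{Erdahl}, and was used by Christiansen \cite{Chr} to estimate two-body operators. The second is the nonnegativity of double commutators in a ground state, as in Thouless' stability condition \cite{Thouless}. Here they are applied to an extremal curvature operator, whose Euler--Lagrange equation evaluates the terms involving the Ricci tensor.

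\section{K\"ahler curvature operators, the operator $H$}

Until Section \ref{secM} everything takes place at one point. Let $W$ be the space of $(1,0)$-covectors, $\theta_1,\dots,\theta_n$ a unitary basis of $W$, and $\Lambda$ the complex exterior algebra generated by $W$ and $\overline W$. Let $\h$ be the real vector space of Hermitian endomorphisms of $W$, with the scalar product $\tr(XY)$. The map $X\mapsto iX$ identifies $\h$ isometrically with $\mathfrak u(n)\cong\Lambda^{1,1}_{\mathbb R}$. We write $iQ(X)$ for the action of $iX$ on $\Lambda$, and extend $Q$ complex linearly to $\End(W)$. The identity of $W$ is denoted by $\one$ and the matrix units by $e_{ij}$.

Operators on $\End(W)$ are given components by $A(X)_{ij}=\sum_{k,l} A_{ij,kl}X_{lk}$. Their traces are denoted by $\Tr$, and the identity by $\Id$. For $U,U'\in\End(W)$ the operator $U\otimes U'$ sends $X$ to $U\tr(U'X)$; its components are $U_{ij}U'_{kl}$. We define an involution $A\mapsto A^\times$ by
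\begin{equation}\label{cross}
 A^\times_{ij,kl}=A_{il,kj}\,,\qquad\text{so that}\qquad (U\otimes U')^\times(X)=UXU',\qquad \Id^\times=\one\otimes\one .
\end{equation}

We call $A$ \emph{symmetric} if it is the complex linear extension of a self-adjoint operator on $\h$. In this case $A_{ij,kl}=A_{kl,ij}$, and
\begin{equation}\label{dec}
 A=\sum_a\e_a\,A_a\otimes A_a\,,\qquad A_a\in\h,\quad \e_a=\pm1 .
\end{equation}
If $A\ge0$, all signs can be taken positive. The operator $A^\times$ is again symmetric. Relabelling indices in $\Tr(AB)=\sum A_{ij,kl}B_{lk,ji}$ gives
\begin{equation}\label{isom}
 \Tr(A^\times B^\times)=\Tr(AB)\qquad\text{for arbitrary $A$ and symmetric $B$}.
\end{equation}
For symmetric $A,B$ we put
\begin{equation}
 \Ric_A=A^\times(\one)=\sum_a\e_aA_a^2\,,\qquad r(A,B)=\tr(\Ric_A\Ric_B).
\end{equation}
Then $r(A,B)\ge0$ for $A,B\ge0$. We write $A=A_+-A_-$ for the spectral decomposition into nonnegative parts. Any other decomposition $A=N-P$ with $N,P\ge0$ satisfies
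\begin{equation}\label{minimal}
 \Tr A_-\le\Tr P,\qquad \Tr A_+\le \Tr N .
\end{equation}

An \emph{algebraic K\"ahler curvature operator} is a symmetric operator $R$ with
\begin{equation}
 R^\times=R .
\end{equation}
This is the first Bianchi identity $R_{i\bar jk\bar l}=R_{i\bar lk\bar j}$. By Poor's form of the Weitzenb\"ock formula \cite{Poor} (for the K\"ahler case see \cite{PW} or \cite[Section 2]{LRW}), the curvature term of the Hodge Laplacian is
\begin{equation}\label{H}
 H(R)=\sum_a\e_a\,Q(R_a)^2 .
\end{equation}
It is Hermitian and depends linearly on $R$, and $H(R)\geq 0$ if $R\ge0$.

The Fubini--Study metric of holomorphic sectional curvature $2$ has the curvature operator
\begin{equation}
 R_0=\Id+\one\otimes\one .
\end{equation}

\begin{Lemma}\label{FS}
On primitive $(p,q)$-forms, $H(R_0)$ is multiplication by $C_{p,q}$.
\end{Lemma}

\begin{proof}
These forms make up the irreducible ${\rm U}(n)$-module whose highest weight has $p$ entries $1$, $q$ entries $-1$ and otherwise zeros. The summand $\Id$ contributes its Casimir eigenvalue $p(n+1-p)+q(n+1-q)$. The summand $\one\otimes\one$ contributes $Q(\one)^2=(p-q)^2$.
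\end{proof}

\section{Charge and spin of the ground states}

We use the description of $\Lambda$ as a module for the dual pair $({\rm U}(n),{\rm U}(2))$, see \cite{Howe}. Let $c_{i1}^*$ be exterior multiplication by $\theta_i$ and let $c_{i2}$ be exterior multiplication by $\bar\theta_i$. Let $c_{i1}$ and $c_{i2}^*$ be their adjoints. Then
\[
 \{c_{i\sigma},c_{j\tau}^*\}=\delta_{ij}\delta_{\sigma\tau},\qquad\{c_{i\sigma},c_{j\tau}\}=0,
\]
where braces denote the anticommutator. For $X\in\End(W)$ and a $2\times2$ matrix $\alpha$ define
\begin{equation}
 E(X,\alpha)=\sum_{i,j,\sigma,\tau}X_{ij}\,\alpha_{\sigma\tau}\Bigl(c_{i\sigma}^*c_{j\tau}-\tfrac12\delta_{ij}\delta_{\sigma\tau}\Bigr).
\end{equation}
This defines a representation of the Lie algebra $\mathfrak{gl}(W\otimes\C^2)$. For the unit matrix $\alpha$ one obtains the ``charge'' $Q(X)$. For the three Pauli matrices one obtains the ``spin'' operators $S_1(X),S_2(X),S_3(X)$. All four are Hermitian if $X\in\h$. For $\mu=1,2,3$,
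\begin{equation}\label{comm}
 \begin{gathered}
 {}[Q(X),Q(Y)]=[S_\mu(X),S_\mu(Y)]=Q([X,Y]),\\
 [Q(X),S_\mu(Y)]=S_\mu([X,Y]).
 \end{gathered}
\end{equation}
The operators $S_\mu(\one)$ generate the Lefschetz action of ${\rm SU}(2)$. This action fixes each $Q(X)$ and rotates the triple $(S_1(X),S_2(X),S_3(X))$ through ${\rm SO}(3)$.

In this and the next section an algebraic K\"ahler curvature operator $R$ is fixed. Let $E_0$ be the smallest eigenvalue of $H=H(R)$ on the whole of $\Lambda$, and let $\Pi$ be the orthogonal projection onto its eigenspace. For an operator $T$ on $\Lambda$, we write $\la T\ra$ for the trace of $\Pi T$ divided by the rank of $\Pi$. Averaging over the entire eigenspace preserves the symmetries of $H$.

\begin{Lemma}\label{state}
There are nonnegative symmetric operators $\A$ and $\Sp$ such that, with the notation $\A(X,Y)=\tr(X\,\A(Y))$ and $\Sp(X,Y)=\tr(X\,\Sp(Y))$,
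\begin{equation}
 \la Q(X)Q(Y)\ra=\A(X,Y),\qquad \la S_\mu(X)S_\nu(Y)\ra=\delta_{\mu\nu}\,\Sp(X,Y).
\end{equation}
The averages of $Q(X)$, $S_\mu(X)$, $Q(X)S_\mu(Y)$ and $S_\mu(Y)Q(X)$ vanish.
\end{Lemma}

\begin{proof}
By linearity we may assume $X,Y\in\h$. The operator $iQ(X)$ commutes with complex conjugation of forms, and hence so do $H$ and $\Pi$. Thus $\la iQ(X)\ra$ is real. Since $\la Q(X)\ra$ is real as well, it is zero.

The projection $\Pi$ also commutes with ${\rm SU}(2)$. The averages containing one spin operator are therefore ${\rm SO}(3)$-invariant vectors and vanish. Those containing two spin operators are multiples of $\delta_{\mu\nu}$.

The resulting bilinear forms $\A$ and $\Sp$ are symmetric, by (\ref{comm}) and $\la Q([X,Y])\ra=0$. As the operators involved are Hermitian, the forms are real and nonnegative on $\h$.
\end{proof}

The anticommutation relations tie the two forms together.

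\begin{Lemma}\label{exchange}
\begin{equation}\label{exch}
 \A=\Sp-2\,\Sp^\times+\one\otimes\one .
\end{equation}
\end{Lemma}

\begin{proof}
We compute $D_{ij,kl}=\la c_{i1}^*c_{j1}c_{k2}^*c_{l2}\ra$ in two ways. One has
\[
 2c_{i1}^*c_{j1}=(Q+S_3)(e_{ij})+\delta_{ij},\qquad 2c_{k2}^*c_{l2}=(Q-S_3)(e_{kl})+\delta_{kl},
\]
and hence
\begin{equation}\label{D}
 4D_{ij,kl}=\A(e_{ij},e_{kl})-\Sp(e_{ij},e_{kl})+\delta_{ij}\delta_{kl}.
\end{equation}
On the other hand,
\[
 c_{i1}^*c_{j1}c_{k2}^*c_{l2}=\delta_{kl}\,c_{i1}^*c_{j1}-(c_{i1}^*c_{l2})(c_{k2}^*c_{j1}).
\]
Here $2c_{i1}^*c_{l2}=(S_1+iS_2)(e_{il})$ and $2c_{k2}^*c_{j1}=(S_1-iS_2)(e_{kj})$. This gives
\[
 4D_{ij,kl}=2\delta_{ij}\delta_{kl}-2\,\Sp(e_{il},e_{kj}).
\]
Since $\Sp(e_{il},e_{kj})=\Sp^\times(e_{ij},e_{kl})$, comparison with (\ref{D}) proves the claim.
\end{proof}

Let $A=\sum\e_aA_a\otimes A_a$ and $B=\sum\e'_bB_b\otimes B_b$ be symmetric operators. We define
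\begin{equation}
 \begin{aligned}
 \A^+(A,B)&=\sum_{a,b}\e_a\e'_b\,\A\bigl(\{A_a,B_b\},\{A_a,B_b\}\bigr),\\
 \A^-(A,B)&=\sum_{a,b}\e_a\e'_b\,\A\bigl(i[A_a,B_b],i[A_a,B_b]\bigr),
 \end{aligned}
\end{equation}
and $\Sp^\pm(A,B)$ in the same way. These four expressions are symmetric bilinear forms in $A$ and $B$. They are nonnegative if $A,B\ge0$. Up to a factor, $\A^-(R,R)$ is the pairing of $\A$ with Hamilton's square $R^\#$ \cite{Hamilton}.

\begin{Lemma}\label{three}
For symmetric operators $A$ and $B$ the following hold.
\begin{enumerate}
\item[(a)] $(\A^++\A^-+3\Sp^++3\Sp^-)(A,B)=4\Tr(AB)+8\,r(A,B)-8\Tr(A^\times B^\times\A)$.
\item[(b)] If $A^\times=A$, then $(\A^+-\A^-+\Sp^+-\Sp^-)(A,B)=4\Tr(AB)$.
\item[(c)] $(\A^+-\A^--\Sp^++\Sp^-)(A,A)\ge-4\Tr A^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $U_{ab}=A_aB_b$ and
\[
 \rho=\sum\e_a\e_b'\,U_{ab}\otimes U_{ab}^*,\qquad \tau=\sum\e_a\e_b'\,U_{ab}\otimes U_{ab}.
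\]
Splitting $U_{ab}$ into its Hermitian and skew-Hermitian parts, we find
\begin{equation}\label{rt}
 4\Tr(\rho\A)=(\A^++\A^-)(A,B),\qquad 4\,{\rm Re}\Tr(\tau\A)=(\A^+-\A^-)(A,B),
\end{equation}
and the same formulas with $\Sp$ in place of $\A$.

(a) Applying $\times$ to (\ref{exch}) gives $\A^\times=\Sp^\times-2\Sp+\Id$. Together with (\ref{exch}) this yields
\[
 \A^\times+3\Sp^\times=\Id+2\,\one\otimes\one-2\A .
\]
By (\ref{cross}) we have $\rho^\times=A^\times B^\times$. Hence (\ref{isom}) gives
\[
 \Tr\bigl(\rho(\A+3\Sp)\bigr)=\Tr\bigl(A^\times B^\times(\Id+2\,\one\otimes\one-2\A)\bigr).
\]
Now use $\Tr(A^\times B^\times)=\Tr(AB)$, $\Tr(A^\times B^\times(\one\otimes\one))=r(A,B)$ and (\ref{rt}).

(b) The components of $\tau$ are $\tau_{ij,kl}=\sum_{e,f}A_{ie,kf}B_{ej,fl}$. Since $A_{ie,kf}=A_{if,ke}$ and $B_{ej,fl}=B_{fl,ej}$, interchanging $e$ and $f$ shows that $\tau^\times=\tau$. Thus $\Tr(\tau\Sp^\times)=\Tr(\tau\Sp)$, and (\ref{exch}) gives
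\[
 \Tr(\tau\A)+\Tr(\tau\Sp)=\sum\e_a\e_b'(\tr U_{ab})^2=\Tr(AB).
\]
Take real parts and use (\ref{rt}).

(c) Let $B=A$, and regard $\tau_{ij,kl}$ as a matrix with row index $(i,k)$ and column index $(j,l)$. It is the square of the Hermitian matrix $A_{ij,kl}$, read in the same way, and is therefore nonnegative. So is the Gram matrix $D_{ij,kl}=\la(c_{k2}c_{i1})^*(c_{l2}c_{j1})\ra$. It follows that $\sum\tau_{ij,kl}D_{ij,kl}\ge0$. By (\ref{D}) this says
\[
 \Tr(\tau\A)-\Tr(\tau\Sp)+\Tr A^2\ge0,
\]
which is the claim, by (\ref{rt}).
\end{proof}

\section{Two families of test operators}

Write $R=\sum\e_aR_a\otimes R_a$ and define a linear functional on $\h$ by
\begin{equation}
 F(X)=\sum_a\e_a\,\A(XR_a+R_aX,\,R_a).
\end{equation}
We derive two inequalities in which $\A^-$ occurs together with $F$. The first comes from cubic operators.

\begin{Proposition}\label{cubic}
For every $X\in\h$,
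\begin{equation}
 \tfrac12\,\A^-(R,R)\ \le\ F(\Ric_R)-2F(X)+2\tr X^2 .
\end{equation}
\end{Proposition}

\begin{proof}
For $y=\sum y_i\theta_i$ let $c^*_\sigma(y)=\sum y_ic^*_{i\sigma}$, and let $c_\sigma(y)$ be its adjoint. For $Y,Y'\in\h$ the anticommutation relations give
\begin{equation}\label{sums}
 \begin{aligned}
 \sum_{m,\sigma}c_\sigma^*(Y\theta_m)\,c_\sigma(Y'\theta_m)&=\tr(YY')+Q(YY'),\\
 \sum_{m,\sigma}c_\sigma(Y\theta_m)\,c^*_\sigma(Y'\theta_m)&=\tr(YY')-Q(Y'Y).
 \end{aligned}
\end{equation}
Abbreviate $Q_a=Q(R_a)$ and consider the operators
\begin{equation}
 \begin{aligned}
 Z_{m\sigma}&=\sum_a\e_a\,c_\sigma^*(R_a\theta_m)\,Q_a+c^*_\sigma(X\theta_m),\\
 \tilde Z_{m\sigma}&=\sum_a\e_a\,c_\sigma(R_a\theta_m)\,Q_a-c_\sigma(X\theta_m).
 \end{aligned}
\end{equation}
Expanding by means of (\ref{sums}), we obtain
\begin{equation}\label{sq}
 0\le\sum_{m,\sigma}\la Z_{m\sigma}^*Z_{m\sigma}+\tilde Z_{m\sigma}^*\tilde Z_{m\sigma}\ra
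 =2\Tr(R^2\A)+\la G\ra-2F(X)+2\tr X^2 .
\end{equation}
Here
\[
 G=\sum_{a,b}\e_a\e_b\,Q_aC_{ab}Q_b,\qquad C_{ab}=Q([R_a,R_b])=[Q_a,Q_b].
\]

Since $C_{ab}$ is antisymmetric in $a$ and $b$, the operator $G$ reduces to commutators:
\begin{align*}
 2G&=\sum_{a,b}\e_a\e_b\bigl(Q_aC_{ab}Q_b-Q_bC_{ab}Q_a\bigr)\\
 &=\sum_{a,b}\e_a\e_b\bigl([Q_a,C_{ab}]Q_b-[Q_b,C_{ab}]Q_a+C_{ab}^2\bigr)\\
 &=2\sum_{a,b}\e_a\e_b\,Q\bigl([R_a,[R_a,R_b]]\bigr)Q_b+\sum_{a,b}\e_a\e_b\,C_{ab}^2 .
\end{align*}
The Bianchi identity $R^\times=R$ gives
\[
 \sum_a\e_a[R_a,[R_a,Y]]=\Ric_RY+Y\Ric_R-2R(Y).
\]
Therefore
\[
 \la G\ra=F(\Ric_R)-2\Tr(R^2\A)-\tfrac12\A^-(R,R).
\]
On substitution into (\ref{sq}), the two terms containing $R^2$ cancel.
\end{proof}

The second inequality uses that $E_0$ is the smallest eigenvalue over all bidegrees. Its test operators are the $S_1(L)$, $L\in\h$. They are combinations of exterior multiplication and contraction with a $(1,1)$-form, and so change the degree.

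\begin{Proposition}\label{double}
For every symmetric operator $P\ge0$,
\begin{equation}
 \A^-(R,P)+\Sp^+(R,P)\ \le\ 4\,r(R,P)-2F(\Ric_P).
\end{equation}
\end{Proposition}

\begin{proof}
Let $L\in\h$ and $T=S_1(L)$. Since $H\ge E_0$ and $H\Pi=E_0\Pi$,
\[
 \tfrac12\la[T,[H,T]]\ra=\la T(H-E_0)T\ra\ge0 .
\]
By (\ref{comm}), $[H,T]=\sum\e_a\{Q(R_a),S_1([R_a,L])\}$. A second commutator gives
\[
 [T,[H,T]]=\sum_a\e_a\Bigl(2\,S_1(i[R_a,L])^2-\bigl\{Q(R_a),Q(L^2R_a+R_aL^2-2LR_aL)\bigr\}\Bigr).
\]
Write $P=\sum P_b\otimes P_b$, put $L=P_b$ and sum over $b$. The result is
\begin{equation}\label{rpa}
 0\le\Sp^-(R,P)-F(\Ric_P)+2\Tr(RP^\times\A).
\end{equation}
Now subtract part (b) of Lemma \ref{three} from part (a), with $A=R=R^\times$ and $B=P$. This gives
\[
 2\Tr(RP^\times\A)=2\,r(R,P)-\bigl(\tfrac12\A^-+\tfrac12\Sp^++\Sp^-\bigr)(R,P).
\]
Inserting this into (\ref{rpa}) cancels $\Sp^-$ and proves the proposition.
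\end{proof}

\section{Lower bound for $H$}

We now prove Theorem \ref{alg}. Fix $n$ and $\delta>0$. The function
\[
 R\longmapsto\frac{-E_0(R)}{\Tr R_-+\delta\Tr R_+}
\]
is continuous and homogeneous of degree zero on the set of nonzero algebraic K\"ahler curvature operators. It therefore attains a maximum $\lambda$, and
\begin{equation}\label{max}
 H(R')\ge-\lambda\,(\Tr R'_-+\delta\Tr R'_+)\qquad\text{for all $R'$}.
\end{equation}
It is enough to show that $\lambda\le3$, since (\ref{main}) then follows as $\delta\to0$.

Suppose that $\lambda>3$, and let $R$ be a maximizer. Put $N=R_+$ and $P=R_-$. Since $E_0(R)<0$, we have $P\ne0$. We use the notation of the last two sections for this $R$, and abbreviate
\[
 x=r(P,P)>0,\qquad y=r(N,P)\ge0,\qquad z=r(N,N)\ge0 .
\]

\begin{Lemma}\label{EL}
For every $X\in\h$,
\begin{equation}
 F(X)=-2\lambda\tr\bigl(X(\Ric_P+\delta\Ric_N)\bigr).
\end{equation}
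\end{Lemma}

\begin{proof}
For $g\in\End(W)$ and $A$ as in (\ref{dec}) let
\[
 g\cdot A=\sum_a\e_a\,(gA_ag^*)\otimes(gA_ag^*).
\]
Then $(g\cdot A)(Y)=gA(g^*Yg)g^*$ and $(g\cdot A)^\times=g\cdot A^\times$. Thus $g\cdot R$ is again a K\"ahler curvature operator. It is the difference of the nonnegative operators $g\cdot N$ and $g\cdot P$.

Keep the average $\la\;\ra$ belonging to $R$ fixed. By (\ref{max}) and (\ref{minimal}), the function
\[
 f(g)=\la H(g\cdot R)\ra+\lambda\Tr(g\cdot P)+\lambda\delta\Tr(g\cdot N)
\]
is nonnegative, and $f(\one)=0$. Hence the derivative of $f(\one+tX)$ vanishes at $t=0$. This derivative is
\[
 2F(X)+4\lambda\tr(X\Ric_P)+4\lambda\delta\tr(X\Ric_N). \qedhere
\]
\end{proof}

In particular,
\[
 F(\Ric_P)=-2\lambda(x+\delta y),\qquad F(\Ric_N)=-2\lambda(y+\delta z).
\]
Proposition \ref{cubic} with $X=-\lambda\Ric_P$ now reads
\[
 \tfrac12\A^-(R,R)\le-2\lambda y-2\lambda(\lambda-1)x-2\lambda(2\lambda-1)\delta y-2\lambda\delta z .
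\]
Expand $R=N-P$ on the left, and use $\A^-(N,N)\ge0$ and $z\ge0$. We obtain a lower bound for the mixed term:
\begin{equation}\label{lower}
 \A^-(N,P)\ \ge\ 2\lambda y+2\lambda(\lambda-1)x+2\lambda(2\lambda-1)\delta y+\tfrac12\A^-(P,P).
\end{equation}
Proposition \ref{double} and $\Sp^+(N,P)\ge0$ give an upper bound for the same term:
\begin{equation}\label{upper}
 \A^-(N,P)\ \le\ 4y+4(\lambda-1)x+4\lambda\delta y+\A^-(P,P)+\Sp^+(P,P).
\end{equation}
Since $2\lambda(2\lambda-1)\ge4\lambda$, these two inequalities imply
\begin{equation}\label{key}
 2(\lambda-2)\bigl(y+(\lambda-1)x\bigr)\ \le\ \tfrac12\A^-(P,P)+\Sp^+(P,P).
\end{equation}
The right side can be estimated without any further information about the ground states.

\begin{Lemma}\label{rest}
$\frac12\A^-(P,P)+\Sp^+(P,P)\le2y+4x$.
\end{Lemma}

\begin{proof}
We subtract part (c) of Lemma \ref{three} from part (a), with $A=B=P$. Since $\Tr((P^\times)^2\A)\ge0$, we get
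\[
 (2\A^-+4\Sp^++2\Sp^-)(P,P)\le8\Tr P^2+8x .
\]
As $\Sp^-(P,P)\ge0$, it remains to show that $\Tr P^2\le x+y$.

Write $N=\sum N_a\otimes N_a$ and $P=\sum P_b\otimes P_b$. From $NP=0$ and $R=R^\times$ it follows that
\[
 \Tr P^2=-\Tr(R^\times P)=\sum_{a,b}\tr(P_aP_bP_aP_b)-\sum_{a,b}\tr(N_aP_bN_aP_b).
\]
For $Y,Y'\in\h$ the Cauchy--Schwarz inequality gives $|\tr(YY'YY')|\le\tr(Y^2Y'^2)$. The two sums are therefore bounded in absolute value by $x$ and $y$.
\end{proof}

By (\ref{key}) and Lemma \ref{rest},
\[
 (\lambda-2)\bigl(y+(\lambda-1)x\bigr)\le y+2x .
\]
This is impossible for $\lambda>3$, because $x>0$ and $y\ge0$. Theorem \ref{alg} is proved.

The theorem has an equivalent formulation in terms of Wink's Thorpe trick \cite{Wink1,Wink2}. For $\varphi\in\Lambda$ let $\A_\varphi$ be the action operator, defined on $\h$ by
\[
 \A_\varphi(X,Y)={\rm Re}\,\la Q(X)\varphi,Q(Y)\varphi\ra .
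\]
Then $\la H(R)\varphi,\varphi\ra=\Tr(R\A_\varphi)$. The orthogonal complement of the K\"ahler curvature operators consists of the symmetric operators $\eta$ with $\eta^\times=-\eta$. These are the operators induced by real $(2,2)$-forms \cite[Section 5]{LRW}.

\begin{Corollary}
For every $\varphi\in\Lambda$ there is a symmetric operator $\eta$ with $\eta^\times=-\eta$ and
\[
 0\le\A_\varphi+\eta\le3|\varphi|^2\Id .
\]
\end{Corollary}

\begin{proof}
Otherwise the compact convex set $\{B:0\le B\le3|\varphi|^2\Id\}$ can be strictly separated from the affine space of all $\A_\varphi+\eta$. The separating functional is constant on this affine space, so it is given by a K\"ahler curvature operator $R$. After a choice of sign,
\[
 \Tr(R\A_\varphi)<\min_B\Tr(RB)=-3|\varphi|^2\Tr R_- ,
\]
which contradicts Theorem \ref{alg}.
\end{proof}

{\bf Example.} For $n\ge2$ the constant in (\ref{main}) cannot be less than $2$. Let $X=e_{11}-e_{22}$, $Y=e_{12}+e_{21}$ and $R=\frac12(X\otimes X-Y\otimes Y)$. Both $R$ and $R^\times$ fix $X$, send $Y$ to $-Y$ and vanish on the orthogonal complement of these two matrices. So $R$ is a K\"ahler curvature operator with $\Tr R_-=1$. The form $\varphi=\theta_1\wedge\bar\theta_1-\theta_2\wedge\bar\theta_2$ satisfies $Q(X)\varphi=0$ and $Q(Y)^2\varphi=4\varphi$. Hence $H(R)\varphi=-2\varphi$.

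\section{Harmonic forms on $M$}\label{secM}

To pass to $k$-positivity we subtract a suitable multiple of $R_0$. The summand $\one\otimes\one$ of $R_0$ is responsible for the term $-n$ in (\ref{ourk}).

\begin{Proposition}\label{point}
Let $k=\frac13C_{p,q}-n\ge1$ and $s_k(R)\ge0$. Then $H(R)\ge3s_k(R)$ on primitive $(p,q)$-forms.
\end{Proposition}

\begin{proof}
Since $C_{p,q}\le n(n+1)$, we have $k<n^2$. Put $\mu=\lambda_{\lfloor k\rfloor+1}$. Then $k\mu\ge s_k(R)\ge0$ and
\[
 \Tr(R-\mu\Id)_-=\sum_{j\le\lfloor k\rfloor}(\mu-\lambda_j)=k\mu-s_k(R).
\]
The operator $R-\mu R_0=(R-\mu\Id)-\mu\,\one\otimes\one$ is a K\"ahler curvature operator, and $\Tr(\one\otimes\one)=n$. By (\ref{minimal}),
\[
 \Tr(R-\mu R_0)_-\le(k+n)\mu-s_k(R).
\]
On primitive $(p,q)$-forms, Lemma \ref{FS} and Theorem \ref{alg} now give
\[
 H(R)=\mu\,C_{p,q}+H(R-\mu R_0)\ge\mu\bigl(C_{p,q}-3(k+n)\bigr)+3s_k(R)=3s_k(R).\qedhere
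\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
For a harmonic primitive $(p,q)$-form $\varphi$, the Weitzenb\"ock formula and Proposition \ref{point} give
\[
 0=\int_M|\nabla\varphi|^2+\la H(R)\varphi,\varphi\ra\ \ge\ \int_M|\nabla\varphi|^2+3s_k(R)\,|\varphi|^2 .
\]
Thus $\varphi$ is parallel. If $s_k(R)>0$ at some point, then $\varphi$ vanishes near that point, and hence everywhere. The equality of Hodge numbers follows from the Lefschetz decomposition.
\end{proof}

\begin{Corollary}
Let $m\le n$ be a positive integer, and suppose that $R$ is $k$-positive for some $k$ with
\[
 1\le k\le\tfrac16\,m(2n+2-m)-n .
\]
Then $M$ has no primitive cohomology in degrees $\ge m$. In particular, $b_j(M)=b_{j-2}(M)$ for $m\le j\le n$.
\end{Corollary}

\begin{proof}
For $p+q=j$ one has $C_{p,q}\ge\frac12j(2n+2-j)$. The right side increases with $j$ for $j\le n$, so Theorem \ref{geo} applies whenever $m\le j\le n$.
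\end{proof}

Thus, for fixed $c$, a $cn$-positive curvature operator confines the primitive cohomology to a range of degrees that does not depend on $n$.

It remains to compare the result with examples. Let $K(n,p,q)$ be the supremum of all $k\le n^2$ such that $k$-positivity forces the primitive $(p,q)$-cohomology of every compact K\"ahler manifold of complex dimension $n$ to vanish.

\begin{Corollary}
If $12\le p+q\le n$, then
\begin{equation}
 \frac{n(p+q)}{12}\ \le\ \frac13\,C_{p,q}-n\ \le\ K(n,p,q)\ \le\ 2\,C_{p,q}\ \le\ 2n(p+q)+2(p+q-2pq).
\end{equation}
Moreover $K(n,p,q)\le2n\max(p,q)-p^2-q^2\le 2n(p+q)$.
\end{Corollary}

\begin{proof}
From $2pq\le\frac12(p+q)^2\le\frac12n(p+q)$ we get $C_{p,q}\ge\frac12n(p+q)$, which gives the first inequality. The second is Theorem \ref{geo}, and the last one in the display is the definition of $C_{p,q}$.

For the upper bounds on $K$ we may assume $p\ge q$. Consider
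\[
 M=T^{p-q}\times\C P^{q}\times\C P^{n-p},
\]
where $T^{p-q}$ is a flat torus of complex dimension $p-q$. Since $q\le n-p$, the product of the two projective spaces carries a nonzero primitive $(q,q)$-class. Its product with the holomorphic volume form of the torus is a nonzero primitive $(p,q)$-class on $M$.

The curvature operator of $M$ is nonnegative, and its kernel has dimension
\[
 n^2-q^2-(n-p)^2=2np-p^2-q^2 .
\]
It is therefore $k$-positive for every larger $k\le n^2$, and so $K(n,p,q)\le2np-p^2-q^2$. Finally, $n\ge p+q$ gives
\[
 2C_{p,q}-(2np-p^2-q^2)\ge2nq-4pq+p^2+q^2\ge(p-q)^2+2q^2\ge0 .\qedhere
\]
\end{proof}

\section{What remains open?}

The first question is whether (\ref{main}) holds with the constant $2$. In the limit $\delta\to0$, both (\ref{lower}) and (\ref{upper}) become equalities for the example of Section~5 with $n=2$ and $\lambda=2$. The gap between $2$ and $3$ comes entirely from the right side of (\ref{key}), which vanishes in that example and which we have only estimated crudely. The second question is the exact value of $K(n,p,q)$. For $p=q$ large, our lower and upper bounds differ by a factor close to $3$. As the discussion of $(n-1,1)$-forms in \cite{LRW} indicates, pointwise estimates of the curvature term may not suffice to close this gap.

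\begin{thebibliography}{99}

\bibitem{Bell} J.~S. Bell, \emph{On a conjecture of C.~N. Yang}, Phys. Lett. {\bf 2} (1962), 116.

\bibitem{BNPSW} K. Broder, J. Nienhaus, P. Petersen, J. Stanfield, M. Wink, \emph{Vanishing theorems for Hodge numbers and the Calabi curvature operator}, arXiv:2503.06870.

\bibitem{Chr} M.~R. Christiansen, \emph{Hilbert--Schmidt estimates for fermionic 2-body operators}, arXiv:2305.00834.

\bibitem{Erdahl} R.~M. Erdahl, \emph{Representability}, Int. J. Quantum Chem. {\bf 13} (1978), 697--718.

\bibitem{Hamilton} R.~S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. {\bf 24} (1986), 153--179.

\bibitem{Howe} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. {\bf 313} (1989), 539--570.

\bibitem{LRW} X. Li, F. Ricci, M. Wink, \emph{An improved Bochner technique for K\"ahler manifolds}, arXiv:2612.36007.

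\bibitem{PW} P. Petersen, M. Wink, \emph{Vanishing and estimation results for Hodge numbers}, J. Reine Angew. Math. {\bf 780} (2021), 197--219.

\bibitem{Poor} W.~A. Poor, \emph{A holonomy proof of the positive curvature operator theorem}, Proc. Amer. Math. Soc. {\bf 79} (1980), 454--456.

\bibitem{Thouless} D.~J. Thouless, \emph{Stability conditions and nuclear rotations in the Hartree--Fock theory}, Nuclear Phys. {\bf 21} (1960), 225--232.

\bibitem{WY} M. Wang, X. Yang, \emph{Weitzenb\"ock--Bochner--Kodaira formulas with quadratic curvature terms}, arXiv:2509.00468.

\bibitem{Wink1} M. Wink, \emph{A Thorpe trick for the Bochner technique}, arXiv:2609.11653.

\bibitem{Wink2} M. Wink, \emph{A vanishing result for harmonic $(n-1,1)$-forms}, arXiv:2609.11665.

\end{thebibliography}

\end{document}
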